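\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Lusztig families of distinguished characters]
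{Lusztig Families of Distinguished Characters
from Deligne--Lusztig Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be odd, let $G$ be a connected reductive group over $\bF_q$
with Frobenius map $F$, and let $H$ be the fixed-point group of a
rational involution $\theta$. Dagan recently showed that an
$H^F$-distinguished irreducible character $\chi$ of $G^F$ shares its
Lusztig family with $\chi^\vee\circ\theta$, and that the two characters
coincide for classical groups with connected center.
We give a short proof of both theorems. In the first, distinction under
$(H^\circ)^F$ turns out to suffice.

We rewrite Lusztig's formula for averages of Deligne--Lusztig characters
as a signed count in the character lattice. A rank-two calculation then
shows that, for connected center, twisted duality fixes every
distinguished uniform almost character. The argument needs no Hecke
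category and no reduction to simple and Galois cases.
\end{abstract}
\maketitle

\section{Introduction}
\setcounter{tocdepth}{2}
\tableofcontents

\subsection{Statement of main results}
Throughout, $q$ is odd, $G$ is a connected reductive group defined over
$\bF_q$, and $F$ is its Frobenius map. We fix an involution $\theta$ of
$G$ with $\theta F=F\theta$, and denote its fixed-point group by $H$.
An irreducible character of $G^F$ is \emph{distinguished} by a subgroup
if that subgroup fixes a nonzero vector of the representation.
We give new proofs of the two main theorems of Dagan \cite{Dagan}.

\begin{introtheorem}[cf. Theorem~\ref{thm:family}]
\label{int:family}
If $\chi\in\Irr(G^F)$ is $(H^\circ)^F$-distinguished, in particular if
it is $H^F$-distinguished, then $\chi^\vee\circ\theta$ belongs to the
Lusztig family of $\chi$.
\end{introtheorem}

The statement in \cite{Dagan} assumes $H^F$-distinction.
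The second theorem replaces the family by the character itself.

\begin{introtheorem}[cf. Theorem~\ref{thm:classical}]
\label{int:classical}
Assume that $G$ has smooth connected center and that its root system has
only components of types $A$, $B$, $C$, $D$. Then
$\chi^\vee\circ\theta=\chi$ for each $(H^\circ)^F$-distinguished
$\chi\in\Irr(G^F)$.
\end{introtheorem}

Both proofs pass through Theorem~\ref{thm:almost}: for any group with
connected center, a uniform almost character with nonzero average over
$(H^\circ)^F$ is fixed by $f\mapsto f^\vee\circ\theta$.

\subsection{Background and motivation}
Theorem~\ref{int:family} is a finite-field analogue of the Lapid--Prasad
conjecture on $L$-packets of distinguished representations
\cite[Conjecture~2]{Prasad}. Galois pairs with connected center were
treated by Lusztig \cite{Lu00}, and general linear groups by Kapon
\cite{Kapon}.

Dagan's proof \cite{Dagan} first reduces to simple and Galois cases by
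means of regular embeddings, smooth coverings, and cyclic products.
It then relates distinction to a module over the monodromic Hecke
category, which is specialized and filtered with the help of an operator
formula from a companion paper. The resulting condition is analyzed
according to the type of $G$, with a calculation in spin groups.
Equality for Galois pairs is taken from \cite{Lu00}.

Our starting point is Lusztig's older formula for the average of a
Deligne--Lusztig character over $(H^\circ)^F$ \cite[Theorem~3.3]{Lu90}.
It extends the Deligne--Lusztig orthogonality relation to symmetric
spaces, and involves neither families nor duality.
Henderson \cite{He} combined it with the character theory of symmetric
groups to find all multiplicities when $G=\GL_n$.
Hakim \cite{Ha} expressed its sign character as a product of roots,
and Shi \cite{Shi} gives formulas of this kind for spherical varieties.

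\subsection{Further research}
We do not decide whether Theorem~\ref{int:classical} extends to
exceptional types. Our method sees only uniform functions, and in those
types they do not separate irreducible characters.

\subsection{Overview of the method}
Suppose that the center is connected. A uniform almost character is
attached to a rational character $\nu$ of a maximal torus and an
irreducible representation $E$ of the integral Weyl group $W_\nu$.
Theorem~\ref{int:family} takes three steps.

First, Proposition~\ref{prop:count} turns Lusztig's formula into a sum
over parameters $\xi$. A shift by the half-sum of the positive real
roots absorbs the sign character, so the Weyl group acts linearly on
these parameters. If the almost character is distinguished, then $E$
has an eigenvector for the stabilizer $W_\xi$ of some $\xi$.

Second, $\xi$ determines an involution $\delta$ of the integral roots.
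Lemma~\ref{lem:stabilizer} produces elements of $W_\xi$ from the
rank-two systems spanned by $\alpha$ and $\delta\alpha$.
By Lemma~\ref{lem:weyl}, these elements already force $E$ to be
$\delta$-stable. Neither lemma assumes that $G$ is simple.

Third, the regular character is uniform. Its projection to the family of
a distinguished character has positive average, so the family carries a
distinguished almost character. That almost character is fixed, and
hence the family is stable. One regular embedding removes the assumption
on the center.

For Theorem~\ref{int:classical} we also use Lusztig's multiplicity
formula in classical types. Factors exchanged by $\delta$ are handled by
showing that a sum of squares vanishes. This replaces the appeal to
\cite{Lu00}.

\subsection{Acknowledgments}
No result of \cite{Dagan} is used, but several ideas come from there.
These are the plan of passing from a distinguished almost character to
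an eigenvector for a stabilizer, the orthogonality argument in case (a)
of Lemma~\ref{lem:stabilizer}, the two obstructions and the count of
signs in Lemma~\ref{lem:weyl}, and the use of regular embeddings and of
uniform separation in \S\ref{sec:proofs}.
Reaching an almost character by positivity goes back to Lusztig
\cite{Lu00}; using the regular character for such purposes is a familiar
device \cite[\S2]{Ge}. The shifted parameters and their stabilizers are
modeled on the theory of real groups \cite{Vo,BV,AV}.

\section{Preliminaries}

\subsection{Conventions and distinction}
Let $p$ be the characteristic of $k\coloneqq\overline{\bF}_q$.
We identify algebraic groups with their $k$-points.
\emph{Connected center} means that the center is smooth and connected.
Class functions take values in $\bC\cong\overline{\bQ}_\ell$, and a
fixed embedding $k^\times\hookrightarrow\bC^\times$ turns algebraic
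characters into complex ones.

Put $K\coloneqq H^\circ$. For a class function $f$ on $G^F$, set
\[
  \Av(f)\coloneqq\frac1{|K^F|}\sum_{h\in K^F}f(h),
  \qquad f^\sigma(x)\coloneqq f(\theta(x)^{-1}).
\]
From now on, \emph{distinguished} means $\Av(f)\ne0$.
The map $\sigma$ is a linear isometry that permutes $\Irr(G^F)$, and
$\Av(f^\sigma)=\Av(f)$.

Fix a maximal torus $T$ stable under $F$ and $\theta$, for instance the
centralizer of an $F$-stable maximal torus of $K$
\cite[Theorem~1.8]{DM94}. Let $X$ be its character lattice,
$X_\bQ\coloneqq X\otimes\bQ$, $\Phi$ its root system, and
$W\subseteq\GL(X)$ its Weyl group. Define $\phi\in\GL(X)$ by
$\lambda\circ F=q\phi^{-1}\lambda$. Then $\phi$ has finite order and
commutes with $\theta$, and both normalize $W$.

\subsection{Lusztig theory}
\label{subsec:lusztig}
For $g=w\phi\in W\phi$, choose a representative $\dot w$ and put
$F_g\coloneqq\Int_{\dot w}\circ F$, so that
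$\lambda\circ F_g=qg^{-1}\lambda$ for $\lambda\in X$.
If $x^{-1}F(x)=\dot w$, conjugation by $x$ carries $F_g$ to $F$ and
carries $T$ to an $F$-stable torus $T_g$. For $\nu\in X_\bQ$, set
\[
  C_\nu\coloneqq\{g\in W\phi\mid(q-g)\nu\in X\}.
\]
For $g\in C_\nu$, restrict $(qg^{-1}-1)\nu\in X$ to
$T^{F_g}\cong T_g^F$, and let $R(g,\nu)$ be the Deligne--Lusztig
character of $G^F$ attached to the resulting character of $T_g^F$.
It depends on $\nu$ only modulo $X$, every Deligne--Lusztig character
has this form, and
\begin{equation}
\label{eq:conjugation}
  R(wgw^{-1},w\nu)=R(g,\nu)\qquad(w\in W);
\end{equation}
see \cite[\S\S1, 4, 5]{DL}. Linear combinations of the $R(g,\nu)$ are
called \emph{uniform}. The regular character of $G^F$ is uniform
\cite[Corollary~7.5.6]{Ca}.

\begin{lemma}
\label{lem:twist}
For $\delta\in W\theta$ and $g\in C_\nu$, we have
$R(g,\nu)^\sigma=R(\delta g\delta^{-1},-\delta\nu)$.
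\end{lemma}
\begin{proof}
Deligne--Lusztig induction commutes with automorphisms and duality, so
$R_S^G(\psi)^\sigma=R_{\theta(S)}^G(\psi^{-1}\circ\theta)$.
Replacing $x,\dot w$ by $\theta(x),\theta(\dot w)$ gives the case
$\delta=\theta$. The general case follows from \eqref{eq:conjugation}.
\end{proof}

Suppose now that $G$ has connected center and $C_\nu\ne\emptyset$.
Then $\nu$ has order prime to $p$ modulo $X$. Its stabilizer $W_\nu$ in
$W$, modulo $X$, is the Weyl group of
\[
  \Phi_\nu\coloneqq\{\alpha\in\Phi\mid
  \langle\nu,\alpha^\vee\rangle\in\bZ\}
\]
by \cite[Theorem~5.13]{DL}. The set $C_\nu$ is a coset of $W_\nu$ and
preserves $\Phi_\nu$. Each $C_\nu$-stable $E\in\Irr(W_\nu)$ has an
extension $\widetilde E$ to the finite group generated by $C_\nu$.

\begin{definition}[cf. {\cite[(3.7.1)]{Lu84}}]
The \emph{uniform almost characters} are the functions
\[
  R^\nu_{\widetilde E}\coloneqq\frac1{|W_\nu|}
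  \sum_{g\in C_\nu}\Tr(g,\widetilde E)\,R(g,\nu).
\]
The \emph{Lusztig families} are the classes of the equivalence relation
on $\Irr(G^F)$ generated by occurrence in a common uniform almost
character.
\end{definition}

This is the definition used in \cite{Dagan}; it gives Lusztig's families
by \cite[Theorem~4.23]{Lu84}. Changing the extension multiplies
$R^\nu_{\widetilde E}$ by a root of unity. The functions
$g\mapsto\Tr(g,\widetilde E)$ form a basis of the functions on $C_\nu$
invariant under $W_\nu$-conjugation, so the uniform almost characters
span the uniform functions. Lemma~\ref{lem:twist} gives
\begin{equation}
\label{eq:twist-almost}
  (R^\nu_{\widetilde E})^\sigma
  =R^{-\delta\nu}_{\widetilde E\circ\Int_{\delta}^{-1}}
  \qquad(\delta\in W\theta).
\end{equation}
In particular, $\sigma$ permutes the families.

For arbitrary center, families are defined in \cite[\S5]{DM90}.
We need only one of their properties.

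\begin{lemma}[{\cite[\S14.7]{Ta}}]
\label{lem:restriction}
Let $G\subseteq\widetilde G$ be a regular embedding over $\bF_q$, that
is, $\widetilde G$ is connected reductive, has connected center, and has
the same derived group as $G$. Restricting the members of one family of
$\widetilde G^F$ to $G^F$ produces constituents from only one family of
$G^F$.
\end{lemma}

\subsection{Lusztig's averaging formula}
Let $Y\coloneqq G/K$. A point $y=hK$ determines the involution
$\theta_y\coloneqq\Int_h\circ\theta\circ\Int_h^{-1}$, and its stabilizer
is $G_y=(G^{\theta_y})^\circ$. By Lang's theorem, $Y^F=G^F/K^F$.
For a connected reductive $\bF_q$-group $M$ of $\bF_q$-rank $r$, put
$\varepsilon_M\coloneqq(-1)^r$.

\begin{theorem}[{\cite[Theorem~3.3]{Lu90}}, as stated in
{\cite[\S1.1]{He}}]
\label{thm:lusztig}
Let $S$ be an $F$-stable maximal torus and $\psi$ a character of $S^F$.
For $y\in Y^F$ with $\theta_y(S)=S$, put
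$M_y\coloneqq Z_G((S\cap G_y)^\circ)$. Then
\[
  \Av(R_S^G(\psi))=\sum_y\varepsilon_S\,\varepsilon_{M_y},
\]
where the sum is over the $S^F$-orbits of those $y$ that also satisfy
\begin{equation}
\label{eq:lusztig-condition}
  \psi(t)=\varepsilon_{M_y}\,\varepsilon_{Z_{M_y}(t)^\circ}
  \qquad\text{for all }t\in(S\cap G_y)^F.
\end{equation}
\end{theorem}

\subsection{Multiplicities in classical types}
This subsection is needed only for Theorem~\ref{int:classical}.
Let $\Psi$ be a root system with classical components, and let $C$ be a
coset of $W(\Psi)$ in $\Aut(\Psi)$ that permutes the components
cyclically. For functions on $C$, put
$\langle a,b\rangle\coloneqq|C|^{-1}\sum_{g\in C}a(g)\overline{b(g)}$.
The isomorphism class of $(\Psi,C)$ determines two sets of functions:
\begin{itemize}
\item $\cA(\Psi,C)$ consists of the functions
  $g\mapsto\Tr(g,\widetilde E)$, one for each $C$-stable
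  $E\in\Irr(W(\Psi))$, each defined up to a root of unity.
  It is an orthonormal basis of the $W(\Psi)$-invariant functions on $C$.
\item $\cU(\Psi,C)$ consists of the integer-valued functions
  $g\mapsto\langle u,R(g,0)\rangle$, where $u$ is a unipotent character
  of the adjoint $\bF_q$-group of type $(\Psi,C)$.
\end{itemize}
Join $e\in\cA(\Psi,C)$ to $a\in\cU(\Psi,C)$ if
$\langle e,a\rangle\ne0$. The connected components of this graph are the
\emph{families} of $(\Psi,C)$.

Let $G$ be as in Theorem~\ref{int:classical}, and let $\cE(\nu)$ be the
set of constituents of the $R(g,\nu)$ with $g\in C_\nu$.
Write $\Phi_\nu=\bigsqcup_j\Psi_j$, where each $\Psi_j$ is the union of
one $C_\nu$-orbit of components. Restriction to the spans of the
$\Psi_j$ gives a bijection $C_\nu\cong\prod_jC_j$, $g\mapsto(g_j)$.

\begin{theorem}[{\cite[Theorem~4.23]{Lu84}, \cite[Proposition~6.3]{DM90}}]
\label{thm:multiplicities}
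\leavevmode
\begin{enumerate}
\item There are a sign $\epsilon$ and a bijection
  $\cE(\nu)\to\prod_j\cU(\Psi_j,C_j)$, $\chi\mapsto(a_j^\chi)$, with
  \[
    \langle\chi,R(g,\nu)\rangle=\epsilon\prod_ja_j^\chi(g_j).
  \]
  These scalar products determine $\chi$. The families in $\cE(\nu)$
  correspond to products of families.
\item For $e$ and $a$ in a given family of $(\Psi_j,C_j)$, the numbers
  $\langle e,a\rangle$ all have the same nonzero absolute value.
  The family has a member $e_0$, coming from the special representation,
  for which $\langle e_0,a\rangle$ is independent of $a$.
\item Suppose that $\Psi_j$ has $r$ components of type $D_{2m}$ and that
  $g^r\in W(\Psi_j)$ for $g\in C_j$. Restricting $g^r$ to one component
  identifies $\cA(\Psi_j,C_j)$ with $\Irr(W(D_{2m}))$. A character of
  $W(D_{2m})$ moved by a diagram involution is the only element of
  $\cA(\Psi_j,C_j)$ in its family.
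\end{enumerate}
\end{theorem}

Part (2) records that the Fourier matrix of a classical family has
entries $\pm2^{-d}$ and that its special column is constant.
For this and for (3), see \cite[\S\S4.4--4.6 and 4.18--4.21]{Lu84}.

\section{Character distinction to Weyl-group distinction}
In this section $G$ has connected center, and $\nu\in X_\bQ$ is fixed
with $C_\nu\ne\emptyset$.

\subsection{The average as a signed count}
Let $V$ be the set of $T$-orbits on $\{y\in Y\mid\theta_y(T)=T\}$.
Both $W$ and $F$ act on $V$. For $g=w\phi$, write
$g\cdot v\coloneqq w\cdot F(v)$.

For $y\in v$, the group $T_v\coloneqq T\cap G_y$ and the involution
$\theta_v\in W\theta$ of $X$ induced by $\theta_y$ depend only on $v$.
Let $L_v\subseteq X$ consist of the characters trivial on $T_v$.
Since $(T^{\theta_v})^\circ\subseteq T_v\subseteq T^{\theta_v}$,
\begin{equation}
\label{eq:lattice}
  (1-\theta_v)X\subseteq L_v\subseteq\ker(1+\theta_v).
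\end{equation}
Let $\Phi_v\coloneqq\{\beta\in\Phi\mid\theta_v\beta=-\beta\}$ be the
system of \emph{real roots}. Choose a positive system $\Phi_v^+$ and let
$\rho_v$ be its half-sum. Another choice changes $\rho_v$ by a sum of
real roots, and $2\Phi_v\subseteq L_v$ by \eqref{eq:lattice}.
As $q$ is odd, the cosets
\[
  \rho_v+X\qquad\text{and}\qquad(q-1)\rho_v+L_v
\]
do not depend on the choice.

An element $g$ of $W$ or $W\phi$ that fixes $v$ commutes with $\theta_v$
and preserves $L_v$ and $\Phi_v$. For such $g$, put
\[
  \eta_v(g)\coloneqq
  (-1)^{|\{\beta\in\Phi_v^+\,\mid\,g\beta\notin\Phi_v^+\}|}.
\]
This is the sign of $g$ as a permutation of $\Phi_v$. Hence it is
multiplicative in $g$ and independent of $\Phi_v^+$.

\begin{definition}
A \emph{parameter} is a pair $\xi=(v,\gamma)$ with $v\in V$ and
$\gamma\in(\nu+\rho_v+X)/L_v$. We attach to it
\begin{align*}
  W_\xi&\coloneqq\{w\in W_\nu\mid w\cdot v=v,\ (1-w)\gamma\in L_v\},\\
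  C_\xi&\coloneqq\{g\in C_\nu\mid g\cdot v=v,\
          (q-g)\gamma\in(q-1)\rho_v+L_v\}.
\end{align*}
\end{definition}

The identity $(q-wg)\gamma=w(q-g)\gamma+q(1-w)\gamma$ shows that
\begin{equation}
\label{eq:coset}
  wC_\xi=C_\xi\qquad(w\in W_\xi).
\end{equation}

\begin{proposition}
\label{prop:count}
For $g\in C_\nu$,
\[
  \Av(R(g,\nu))=\sum_{\xi=(v,\gamma)\,:\,g\in C_\xi}\eta_v(g).
\]
\end{proposition}
\begin{proof}
Write $g=w\phi$ and $x^{-1}F(x)=\dot w$. Translation by $x^{-1}$
replaces $(T_g,F)$ by $(T,F_g)$, and replaces the Frobenius map of $Y$
by $y\mapsto\dot wF(y)$. We apply Theorem~\ref{thm:lusztig} in this form
and group its terms by the $T$-orbit $v$ of $y$.
Only orbits with $g\cdot v=v$ contribute. Fix one of them.

\emph{The signs.}
For a connected reductive $F_g$-stable subgroup $M\supseteq T$, we have
$\varepsilon_T\varepsilon_M=(-1)^n$, where $n$ counts the positive roots
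of $M$ that $g$ makes negative \cite[Proposition~7.5.2]{Ca}.
The root system of $M_y=Z_G(T_v^\circ)$ is $\Phi_v$, so every term
belonging to $v$ equals $\eta_v(g)$.
At $t\in T_v^{F_g}$ the real roots take the values $\pm1$, and those
with value $1$ are the roots of $Z_{M_y}(t)^\circ$. Therefore
\[
  \varepsilon_{M_y}\,\varepsilon_{Z_{M_y}(t)^\circ}
  =\prod_{\beta\in\Phi_v^+,\ g\beta\notin\Phi_v^+}\beta(t)
  =(\rho_v-g^{-1}\rho_v)(t).
\]

\emph{The condition.}
The characters of $T$ trivial on $T_v^{F_g}$ form the lattice
$(qg^{-1}-1)X+L_v$. Thus \eqref{eq:lusztig-condition} reads
\[
  (qg^{-1}-1)\nu-(1-g^{-1})\rho_v\in(qg^{-1}-1)X+L_v.
\]
After we apply $g$, this becomes
\[
  (q-g)(\nu+\rho_v)-(q-1)\rho_v\in(q-g)X+L_v,
\]
which says that $g\in C_{(v,\gamma)}$ for at least one $\gamma$.

\emph{The count.}
When such $\gamma$ exist, they form a torsor under the kernel of $q-g$
on $X/L_v=X^*(T_v)$. This kernel is the character group of the finite
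group $T_v/\{t^{-1}F_g(t)\mid t\in T_v\}$.
By Lang's theorem, the same finite group indexes the $T^{F_g}$-orbits of
rational points of $v\cong T/T_v$. So $v$ contributes as many terms to
Lusztig's formula as to ours.
\end{proof}

\subsection{Elements of the stabilizer}

\begin{definition}
\label{def:admissible}
Let $\delta$ be an automorphism of a root system $\Psi$ with
$\delta^2=1$. A root $\alpha\in\Psi$ with $\delta\alpha\ne\pm\alpha$ is
\emph{admissible} in each of the following cases, where we also define
$w_\alpha\in W(\Psi)$ and a sign $\eta_\alpha$.
\begin{enumerate}
\item[(a)] The only roots of $\Psi$ in the span of $\alpha$ and
  $\delta\alpha$ are $\pm\alpha,\pm\delta\alpha$. Put
  $w_\alpha\coloneqq s_\alpha s_{\delta\alpha}$ and
  $\eta_\alpha\coloneqq1$.
\item[(b)] $\langle\delta\alpha,\alpha^\vee\rangle=1$. Put
  $w_\alpha\coloneqq s_{\alpha-\delta\alpha}$ and
  $\eta_\alpha\coloneqq-1$.
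\item[(c)] $\langle\delta\alpha,\alpha^\vee\rangle=-1$. Put
  $w_\alpha\coloneqq s_{\alpha+\delta\alpha}$ and
  $\eta_\alpha\coloneqq1$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:stabilizer}
Let $\xi=(v,\gamma)$ be a parameter with $C_\xi\ne\emptyset$, and put
$\delta\coloneqq\theta_v$. Then $-\delta\nu\in\nu+X$, so $\delta$
preserves $\Phi_\nu$. Every admissible root $\alpha$ of
$(\Phi_\nu,\delta)$ satisfies
\[
  w_\alpha\in W_\xi,\qquad\eta_v(w_\alpha)=\eta_\alpha.
\]
\end{lemma}
\begin{proof}
Choose $g\in C_\xi$ and regard $\gamma$ as an element of $X_\bQ$.
By \eqref{eq:lattice}, $1+\delta$ kills $(q-g)\gamma$.
Since $q-g$ is invertible on $X_\bQ$ and commutes with $\delta$, we get
$\delta\gamma=-\gamma$. For any choice of $\Phi_v^+$, the element
$\mu\coloneqq\gamma-\rho_v$ therefore satisfies
\begin{equation}
\label{eq:mu}
  \mu\in\nu+X,\qquad\delta\mu=-\mu.
\end{equation}
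This proves the first assertion. It also shows that a root of $\Phi$
fixed by $\delta$ is orthogonal to $\mu$, and so lies in $\Phi_\nu$.

Fix $y\in v$ and lift $\theta_y$ to the simply connected cover
$G_{\mathrm{sc}}$ of the derived group. Its fixed-point group there is
connected \cite[Theorem~8.1]{St}, and hence maps into $G_y$.
To prove $w_\alpha\cdot v=v$, it is thus enough to find a
$\theta_y$-fixed representative of $w_\alpha$ in $G_{\mathrm{sc}}$.
For a root $\beta$, let $G_\beta\cong\SL_2$ be its rank-one subgroup in
$G_{\mathrm{sc}}$, and let $n_\beta\in G_\beta$ represent $s_\beta$.

\emph{Case} (a).
The roots $\alpha$ and $\delta\alpha$ are orthogonal and have equal
length. If their span $\Pi$ contained any further root of $\Phi$, then
$\Phi\cap\Pi$ would have type $B_2$ and would contain a multiple of
$\alpha+\delta\alpha$. That root would be fixed by $\delta$ and so lie
in $\Phi_\nu$, contrary to (a).
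Hence $G_\alpha$ and $G_{\delta\alpha}$ commute, and
$n_\alpha\theta_y(n_\alpha)$ is a fixed representative of $w_\alpha$.

In particular, $\Pi$ contains no real root. A generic linear form
vanishing on $\Pi$ is $w_\alpha$-invariant and defines a
$w_\alpha$-stable positive system $\Phi_v^+$. With this choice,
$\eta_v(w_\alpha)=1$ and $w_\alpha\rho_v=\rho_v$.
By \eqref{eq:mu} and \eqref{eq:lattice},
\[
  (1-w_\alpha)\gamma=(1-w_\alpha)\mu
  =\langle\mu,\alpha^\vee\rangle(1-\delta)\alpha\in L_v.
\]

\emph{Case} (b).
The root $\beta\coloneqq(1-\delta)\alpha$ lies in $\Phi_v$, in
$\Phi_\nu$, and in $L_v$. Hence $\eta_v(s_\beta)=-1$.
Both $\mu$ and $\rho_v$ pair integrally with $\beta^\vee$, so
$(1-s_\beta)\gamma=\langle\gamma,\beta^\vee\rangle\beta\in L_v$.
On $G_\beta\cong\SL_2$, the automorphism $\theta_y$ inverts the diagonal
torus. It is therefore conjugation by an antidiagonal element of
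$G_\beta$, and this element is a fixed representative of $s_\beta$.

\emph{Case} (c).
The root $\beta\coloneqq\alpha+\delta\alpha$ is fixed by $\delta$.
Thus $s_\beta$ fixes $\gamma$ and every real root, and only the
representative remains to be found.
On $G_\beta$, the automorphism $\theta_y$ is conjugation by
$\operatorname{diag}(1,\pm1)$, so $\theta_y(n_\beta)$ equals $n_\beta$
or $n_\beta\beta^\vee(-1)$. In the latter case
$n_\beta\alpha^\vee(-1)$ is fixed, because
$\beta^\vee=\alpha^\vee+(\delta\alpha)^\vee$.
\end{proof}

\section{Weyl-group distinction to twisting invariance}

\subsection{Invariance under root-system involutions}

\begin{lemma}
\label{lem:weyl}
Let $(\Psi,\delta)$ be as in Definition~\ref{def:admissible}, and let
$E\in\Irr(W(\Psi))$. Suppose that some nonzero $z\in E$ satisfies
$w_\alpha z=\eta_\alpha z$ for all admissible $\alpha$.
Then $E\circ\Int_\delta\cong E$.
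\end{lemma}
\begin{proof}
The module $E$ is a tensor product over the $\delta$-orbits of
components of $\Psi$, and each factor inherits the hypothesis.
So we may assume that there is only one orbit.

Suppose that $\delta$ exchanges two components $\Psi_1$ and $\Psi_2$,
and write $E=E_1\boxtimes E_2$. Every root falls under (a), and the
$w_\alpha$ generate $\{w\cdot\delta w\delta\mid w\in W(\Psi_1)\}$.
This subgroup fixes $z$, so
$E_2\circ\Int_\delta\cong E_1^\vee\cong E_1$, as required.

Now let $\Psi$ be irreducible. There is nothing to prove if $\delta$ or
$-\delta$ lies in $W(\Psi)$. Otherwise $\Psi$ has type $D_{2m}$, and in
suitable coordinates $e_1,\dots,e_{2m}$ the map $\delta$ is a signed
permutation with an odd number of minus signs.
(In type $D_4$, its image in the diagram group $S_3$ is a transposition,
so such coordinates exist there too.) Put
\[
  P\coloneqq\{a\mid\delta e_a=e_a\},\qquad
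  N\coloneqq\{b\mid\delta e_b=-e_b\}.
\]
The other indices form pairs $\{i,j\}$ with $\delta e_i=\kappa e_j$ and
$\delta e_j=\kappa e_i$, where $\kappa=\pm1$.
Thus $|N|$ is odd, and hence so is $|P|$.

Let $c_{ij}\in W(\Psi)$ change the signs of $e_i$ and $e_j$.
Take any $a\in P$ and $b\in N$. The root $e_a-e_b$ falls under (a) and
gives $c_{ab}z=z$. For a pair $\{i,j\}$, the root $e_i-e_a$ falls under
(b) and the root $e_i-e_b$ falls under (c). They give
\[
  s_{e_i-\kappa e_j}z=-z,\qquad s_{e_i+\kappa e_j}z=z,
  \qquad\text{whence}\quad c_{ij}z=-z.
\]

Assume that $E\circ\Int_\delta\not\cong E$. Then $E$ is one of the two
constituents of the restriction of a $W(B_{2m})$-module labeled by a
bipartition $(\lambda,\lambda)$. On the subgroup of sign changes, it is
a sum of characters $(t_i)\mapsto\prod_{i\in I}t_i$ with $|I|=m$
\cite[\S\S5.5--5.6]{GP}. Choose $I$ for which $z$ has a nonzero
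component. The relations $c_{ij}z=-z$ say that $I$ contains exactly one
index from each pair. The relations $c_{ab}z=z$ say that $I$ contains
all of $P\cup N$ or none of it. So
$|I|=m\pm\frac12|P\cup N|\ne m$, a contradiction.
\end{proof}

\subsection{Invariance of uniform almost characters}

\begin{theorem}
\label{thm:almost}
If $G$ has connected center, then $\sigma$ fixes every distinguished
uniform almost character.
\end{theorem}
\begin{proof}
Let $R\coloneqq R^\nu_{\widetilde E}$ be distinguished.
For a parameter $\xi=(v,\gamma)$, define the operator
$A_\xi\coloneqq\sum_{g\in C_\xi}\eta_v(g)\widetilde E(g)$.
Proposition~\ref{prop:count} gives
\[
  0\ne\Av(R)=\frac1{|W_\nu|}\sum_\xi\Tr(A_\xi),
\]
so $A_\xi\ne0$ for some $\xi$. By \eqref{eq:coset}, we have
$E(w)A_\xi=\eta_v(w)A_\xi$ for $w\in W_\xi$.
By Lemma~\ref{lem:stabilizer}, any nonzero vector in the image of
$A_\xi$ satisfies the hypothesis of Lemma~\ref{lem:weyl} for
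$\delta=\theta_v$.

Thus $E\circ\Int_\delta\cong E$ and $-\delta\nu\in\nu+X$.
Now \eqref{eq:twist-almost} gives $R^\sigma=\zeta R$ for a root of unity
$\zeta$. Since $\Av(R^\sigma)=\Av(R)\ne0$, we have $\zeta=1$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Family invariance}

\begin{theorem}
\label{thm:family}
For arbitrary $G$, a distinguished $\chi\in\Irr(G^F)$ lies in the same
Lusztig family as $\chi^\sigma$.
\end{theorem}
\begin{proof}
Assume first that the center is connected, and let $\cF$ be the family
of $\chi$. Write the regular character as a linear combination of
uniform almost characters, and project it to the span of $\cF$.
Each uniform almost character lies in that span or is orthogonal to it.
Hence
\[
  \sum_{\psi\in\cF}\psi(1)\psi
\]
is a linear combination of uniform almost characters in the span of
$\cF$. Its average is at least $\chi(1)\Av(\chi)>0$, so one of these
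almost characters is distinguished. By Theorem~\ref{thm:almost}, it is
fixed by $\sigma$. Its constituents lie in both of the families $\cF$
and $\cF^\sigma$, and so $\cF^\sigma=\cF$.

In general, use the standard regular embedding of $G$ into
\[
  \widetilde G\coloneqq(G\times T)/\{(z,z^{-1})\mid z\in Z(G)\},
\]
where $Z(G)$ is the scheme-theoretic center; cf. \cite[1.21]{DL}.
The maps $F\times F$ and $\theta\times\theta$ descend to
$\widetilde G$. The group
$\widetilde K\coloneqq(\widetilde G^\theta)^\circ$ is the image of
$K\times(T^\theta)^\circ$ \cite[Proposition~9.6]{Bo}.
If the image of such a pair $(h,t)$ lies in $G$, then $t$ is central and
the image is $ht$. Since $(T^\theta)^\circ\subseteq K$, it follows that
$\widetilde K\cap G=K$.

Thus $G^F/K^F$ is a $G^F$-orbit in $\widetilde G^F/\widetilde K^F$.
So $\chi$ occurs in the restriction of some
$\widetilde K^F$-distinguished
$\widetilde\chi\in\Irr(\widetilde G^F)$, and $\chi^\sigma$ occurs in
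the restriction of $\widetilde\chi^\sigma$. The first part of the proof
and Lemma~\ref{lem:restriction} give the result.
\end{proof}

\subsection{Equality in classical type}

\begin{theorem}
\label{thm:classical}
If $G$ has connected center and $\Phi$ has only classical components,
then $\chi^\sigma=\chi$ for each distinguished $\chi\in\Irr(G^F)$.
\end{theorem}
\begin{proof}
Let $\cF$ be the family of $\chi$. The previous proof gives
$\cF^\sigma=\cF$ and a distinguished $R^\nu_{\widetilde E}$ with
$\cF\subseteq\cE(\nu)$. By Proposition~\ref{prop:count}, some parameter
$\xi=(v,\gamma)$ has $C_\xi\ne\emptyset$. Put
$\delta\coloneqq\theta_v$. Lemmas~\ref{lem:stabilizer}
and~\ref{lem:twist} show that $\delta$ normalizes $C_\nu$ and that
\[
  \langle\chi^\sigma,R(g,\nu)\rangle
  =\langle\chi,R(\delta g\delta,\nu)\rangle.
\]
In the notation of Theorem~\ref{thm:multiplicities}, $\delta$ permutes
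the pairs $(\Psi_j,C_j)$, and the tuple of $\chi^\sigma$ is the
transport of $(a_j^\chi)$ by $\delta$. These two tuples lie in the same
product of families. We prove that they are equal.

\emph{Step 1: factors preserved by $\delta$.}
Let $\delta\Psi_j=\Psi_j$. Suppose that $\Psi_j$ has $r$ components,
each with diagram group $\Gamma$. Let $c$ be the class of $C_j$ in
$\Aut(\Psi_j)/W(\Psi_j)\cong\Gamma\wr S_r$.
The class of $\delta$ commutes with $c$. It therefore has the form
$c^id$, where $d$ preserves each component and is determined by an
element of $\Gamma$ commuting with $c^r$.

Conjugation by $c$ or by $-1$ fixes every $W(\Psi_j)$-invariant function
on $C_j$. So $a_j^\chi$ is fixed if $d\in\langle c^r,-1\rangle$.
Outside type $D_{2m}$, the group $\Gamma$ is generated by the class of
$-1$. In type $D_{2m}$ it is $S_2$ or $S_3$, where every nontrivial
element generates its own centralizer. This leaves type $D_{2m}$ with
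$c^r=1$, and then $d^2=1$.
By Theorem~\ref{thm:multiplicities}(3), $d$ fixes every element of
$\cA(\Psi_j,C_j)$ that lies in a $d$-stable family.
The function $a_j^\chi$ is a linear combination of such elements, so it
is fixed.

\emph{Step 2: factors exchanged by $\delta$.}
Let $\delta\Psi_1=\Psi_2\ne\Psi_1$, and use $\delta$ to identify
$(\Psi_2,C_2)$ with $(\Psi_1,C_1)$. Then $a_1^\chi$ and $a_2^\chi$ lie
in one family, and we must show that they agree.
Let $e\in\cA(\Psi_1,C_1)$ be any member of this family and $e_0$ its
special member. For $j>2$, let $e_{0,j}$ be the special member of the
family of $a_j^\chi$. Define
\begin{gather*}
  h(g)\coloneqq\bigl(e(g_1)\overline{e(g_2)}
        -e_0(g_1)\overline{e_0(g_2)}\bigr)\prod_{j>2}e_{0,j}(g_j),\\
  f\coloneqq\frac1{|C_\nu|}\sum_{g\in C_\nu}h(g)R(g,\nu).
\end{gather*}

We claim that $\Av(f)=0$. By Proposition~\ref{prop:count}, it suffices
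to show that $\sum_{g\in C_{\xi'}}\eta_{v'}(g)h(g)=0$ for each parameter
$\xi'=(v',\gamma')$ with $C_{\xi'}\ne\emptyset$.
By Lemma~\ref{lem:stabilizer}, $\theta_{v'}\in W_\nu\delta$, so
$\theta_{v'}$ also exchanges $\Psi_1$ and $\Psi_2$.
Each $g\in C_{\xi'}$ commutes with $\theta_{v'}$.
Hence $g_2$ is $W(\Psi_1)$-conjugate to $g_1$, and the first factor of
$h(g)$ equals $|e(g_1)|^2-|e_0(g_1)|^2$.
Case (a) of Lemma~\ref{lem:stabilizer} shows that $W_{\xi'}$ contains
\[
  \Delta\coloneqq\{w\cdot\theta_{v'}w\theta_{v'}\mid w\in W(\Psi_1)\}
\]
and that $\eta_{v'}$ is trivial on $\Delta$.
Along a coset $\Delta g\subseteq C_{\xi'}$, the coordinate $g_1$ runs
once through $C_1$, while $\eta_{v'}$ and the $g_j$ with $j>2$ stay
constant. Since $\langle e,e\rangle=\langle e_0,e_0\rangle$, the sum
over each coset is zero. This proves the claim.

On the other hand, Theorem~\ref{thm:multiplicities}(1),(2) shows that
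all constituents of $f$ lie in $\cF$, and that for $\psi\in\cF$
\[
  \langle f,\psi\rangle
  =b\,\bigl(\langle e,a_1^\psi\rangle
     \overline{\langle e,a_2^\psi\rangle}-t^2\bigr),
  \qquad
  |\langle e,a_1^\psi\rangle|=|\langle e,a_2^\psi\rangle|=t,
\]
where $b\ne0$ and $t>0$ are independent of $\psi$.
Taking the real part of $b^{-1}\Av(f)=0$ gives
\[
  \sum_{\psi\in\cF}\Av(\psi)\,
  \bigl|\langle e,a_1^\psi\rangle-\langle e,a_2^\psi\rangle\bigr|^2=0.
\]
All the terms are nonnegative and $\Av(\chi)>0$. Therefore
$\langle e,a_1^\chi\rangle=\langle e,a_2^\chi\rangle$ for every $e$ in
the family, which means that $a_1^\chi=a_2^\chi$.

The two steps show that $\chi^\sigma$ and $\chi$ have the same tuple,
so $\chi^\sigma=\chi$.
\end{proof}

\begin{remark}
When the derived group is also simple, Dagan proves that $\sigma$ fixes
every member of $\cF$. This follows from the argument above as well.
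Step~1 uses only $\cF^\sigma=\cF$, and a family of type $A$ has a single
character. So it is enough to check that $\delta$ preserves each
component of $\Phi_\nu$ not of type $A$.
If $G$ has type $A$, there is no such component. In types $B$, $C$, $D$,
choose coordinates in which $\delta$ is a signed permutation, and let
$(t_i)$ be the projection to the span of $\Phi$ of the element $\mu$ in
\eqref{eq:mu}. At most one such component is supported on
$\{i\mid t_i\in\bZ\}$, at most one is supported on
$\{i\mid t_i\in\frac12+\bZ\}$, and there are no others.
Since $\delta\mu=-\mu$, the map $\delta$ preserves both index sets.
\end{remark}

\end{document}
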